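# Optimal $L^p$ rates for composite regression functions using successive elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a regression function $g=f\circ G$, that is, a single-index function whose linear index is replaced by an unknown smooth one. Optimal rates in this model have been studied for the quadratic and uniform losses, where they can differ by a power of $n$. We determine the minimax exponent in $L^p$ for every $1\le p<\infty$, every dimension $d\ge2$, and all smoothness indices $\gamma>0$ of $f$ and $\beta>1$ of $G$. When $d\ge3$ and $\beta>2\max(\gamma,1)$, the critical points of $G$ are assumed non-degenerate. As $p$ grows, the exponent passes through up to three regimes. One estimator, which depends neither on $p$ nor on the design law, attains all of them up to logarithms. We also treat compositions of any depth whose nodes are $s$-smooth functions of $t$ variables. There the dimension-free rate $n^{-s/(2s+t)}$ survives up to $p=2+t/s$. Beyond this value, the exponent tends to $1/p$ as the dimension grows.

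## 1. Introduction

Stone (1982) showed that an $s$-smooth function of $d$ variables can be estimated at the rate $n^{-s/(2s+d)}$ and no faster, in every $L^p$ norm with $p<\infty$. He asked whether structural assumptions remove the dimension from this exponent. For the single-index model $g(x)=f(\vartheta^\top x)$ and the quadratic loss, Gaïffas and Lecué (2007) proved that they do. For linear indices, the choice of the norm does not affect the exponent away from the boundary; see Goldenshluger and Lepski (2009) for the white noise model.

Nonlinear indices behave differently. Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a pair satisfying
$$Y=g(X)+\sigma(X)\eta,\qquad g=f\circ G,\tag{1.1}$$
where $f:\mathbb R\to\mathbb R$ has smoothness $\gamma$ and $G:\mathbb R^d\to\mathbb R$ has smoothness $\beta$. The noise $\eta$ is standard Gaussian and independent of $X$. We assume $0<\sigma_0\le\sigma(\cdot)\le\sigma_1$, with $\sigma_1$ known.

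In $L^2$, the rate is that of the harder of the two components. The same principle holds for deep compositions, and it is the usual statistical explanation of how neural networks escape the curse of dimensionality. See Horowitz and Mammen (2007), Baraud and Birgé (2014), Bauer and Kohler (2019), Schmidt-Hieber (2020), and Kohler and Langer (2021).

In the uniform norm, the principle fails. Juditsky, Lepski and Tsybakov (2009) proved a lower bound which can exceed the $L^2$ rate by a power of $n$, and gave matching estimators for $\gamma,\beta\le2$. Uniform bounds for smooth networks were recently obtained by Ding, Li, Liu and Xue (2026). To our knowledge, the optimal rates for $2<p<\infty$ have not been determined where the two endpoint exponents differ. Interpolation between the endpoints loses a power of $n$.

This paper finds these rates, and hence the norms in which composition reduces the dimension. Theorems 1 and 2 give the minimax exponent in model (1.1). It has two elbows in general, one caused by thin pieces of level sets of $G$ and one by its critical points. Theorem 4 shows that, for any class with uniform entropy of order $\delta^{-\nu}$, the rate $n^{-1/(2+\nu)}$ is attained in $L^p$ for all $p<2+\nu$. Corollary 1 shows that this threshold is sharp for deep compositions in high dimension.

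## 2. Construction of the procedure

The procedure maintains a finite set of candidates and repeatedly discards those that a fresh subsample contradicts. Each subsample has only to distinguish between the remaining candidates. Since these have a smaller entropy than the whole class, the tests become sharper at every step.

The tests are made on sets where two candidates differ, as in Yatracos (1985) and Devroye and Lugosi (2001). The use of local entropy goes back to Le Cam (1973) and Birgé (1983). Keeping any function that passes a multiscale family of tests is an idea of Nemirovski (1985).

### 2.1. One elimination step

We write $|A|$ for the Lebesgue measure of $A$. Let $\mathcal S$ be a set of functions on a domain $U$, bounded by $L$.

A *$(\delta,\zeta)$-cover* of $\mathcal S$ is a family of pairs $(q,Z)$, where $q$ is a function and $|Z|\le\zeta$, such that each $u\in\mathcal S$ satisfies $|u-q|\le\delta$ on $U\setminus Z$ for some pair. For $\zeta=0$ we require $Z=\emptyset$. Let $H(\mathcal S,\delta,\zeta,U)$ be the logarithm of the smallest size of such a cover, and put
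$$\Theta(\mathcal S,\delta,U)=\sup_{u,u'\in\mathcal S}\big|\{x\in U:|u(x)-u'(x)|>\delta\}\big|.$$

Suppose that $\mathcal S$ is finite and that $m$ observations are available. Let $\delta$ range over the powers of two in $[n^{-1/2},4L]$. Let $\zeta$ range over $0$ and the powers of two in $[1/n,1]$. For each $(\delta,\zeta)$, choose a minimal cover and put $\bar H=H(\mathcal S,\delta,\zeta,U)+\log^2n$. For any two pairs of this cover, form
$$A=\{x\in U:q(x)-q'(x)>4\delta\}\setminus(Z\cup Z'),\qquad N_A=\#\{i:X_i\in A\}.$$
A function $u\in\mathcal S$ *survives* if, for all these sets,
$$\Big|\sum_{X_i\in A}\big(Y_i-u(X_i)\big)\Big|\le3\sigma_1\sqrt{N_A\bar H}+N_A/n.\tag{2.1}$$
If no function survives, we keep $\mathcal S$ unchanged.

### 2.2. Successive elimination

Let $\mathcal F$ be the model. Put $J=\lceil\log n\rceil$ and $U_j=B(0,2-j/J)$ for $0\le j\le J$. Split the sample into $J$ blocks of size $m=\lfloor n/J\rfloor$.

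Start from a finite subset $\mathcal F_0\subset\mathcal F$ which is a $1/n$-net for the uniform norm on $U_0$. Let $\mathcal F_j$ be the set of survivors of $\mathcal F_{j-1}$, on the domain $U_j$, using the $j$-th block. The estimator $\hat g$ is the first element of $\mathcal F_J$ in a fixed ordering. It uses neither $p$ nor the design law.

## 3. Main results

Let $\lfloor s\rfloor$ be the largest integer strictly smaller than $s$. A function belongs to the Hölder ball $\mathcal H(s,L)$ if its derivatives of order at most $\lfloor s\rfloor$ are bounded by $L$, and those of order $\lfloor s\rfloor$ are $(s-\lfloor s\rfloor)$-Hölder with constant $L$.

Throughout, $d\ge2$, $\gamma>0$ and $\beta>1$. For $\beta\le1$ the structure brings no gain over a Hölder ball (Juditsky, Lepski and Tsybakov, 2009). We consider three classes.

- $\mathcal C$ is the set of all $f\circ G$ with $f\in\mathcal H(\gamma,L)$ and $G\in\mathcal H(\beta,L)$.
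- $\mathcal C_M$ is the subset in which $|\{x\in U_0:|\nabla G(x)|\le a\}|\le La^d$ for all $a>0$. This condition holds, for some $L$, when all critical points of $G$ in the closed ball are non-degenerate.
- $\mathcal C_R$ is the subset in which $|\nabla G|\ge1/L$ on $U_0$. It contains the single-index functions.

**Assumption (D).** The design is supported on $U_0=B(0,2)$, where it has a density between $\mu_0>0$ and $\mu_1<\infty$.

To leave out boundary effects, the loss is measured on the unit ball:
$$\mathcal R_p(\tilde g,\mathcal F)=\sup_{g\in\mathcal F}\Big(E\int_{B(0,1)}|\tilde g-g|^p\Big)^{1/p}.$$

### 3.1. Upper and lower bounds

Define
$$\nu=\max\Big\{\frac1\gamma,\ \frac d{\beta(\gamma\wedge1)}\Big\},$$
$$\alpha_0=\frac1{2+\nu},\qquad \alpha_1=\frac{\beta\gamma+(\beta-1)/p}{2\beta\gamma+\beta+d-1},\qquad \alpha_2=\frac{2\gamma+d/p}{4\gamma+d}.$$
Let
$$\alpha=\begin{cases}\min(\alpha_0,\alpha_1,\alpha_2)&\text{for }\mathcal C\text{ and }\mathcal C_M,\\ \min(\alpha_0,\alpha_1)&\text{for }\mathcal C_R.\end{cases}$$

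**Theorem 1.** *Assume (D). Let $\mathcal F$ be $\mathcal C_M$ or $\mathcal C_R$. If $d=2$ or $\beta\le2\max(\gamma,1)$, we may also take $\mathcal F=\mathcal C$. For every $1\le p<\infty$ there is a constant $C$ such that, for $n$ large enough,*
$$\mathcal R_p(\hat g,\mathcal F)\le(\log n)^C\,n^{-\alpha}.$$

**Theorem 2.** *Assume (D) and $L\ge L_0(d,\gamma,\beta)$. For each of the three classes and every $1\le p<\infty$, there is $c>0$ such that, for $n$ large enough,*
$$\inf_{\tilde g}\mathcal R_p(\tilde g,\mathcal F)\ge c\,n^{-\alpha}.$$

The exponent $\alpha_0$ is the one for the quadratic loss. As $p\to\infty$, $\min(\alpha_0,\alpha_1)$ tends to the exponent of Juditsky, Lepski and Tsybakov (2009).

*Remark 1.* We do not prove the upper bound on the whole of $\mathcal C$ when $d\ge3$ and $\beta>2\max(\gamma,1)$, except for $p\le2+\nu$, where it follows from Theorem 4. The powers of $\log n$ are not optimized. The procedure uses $(\gamma,\beta,L)$, and no claim is made about its running time.

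### 3.2. A new bound on the local entropy

Theorem 1 rests on the following fact. If composite functions agree outside a small set, few bits are needed to tell them apart.

Fix an amplitude $\varepsilon\in[n^{-1/2},1]$ and put
$$h=\varepsilon^{1/\gamma},\qquad V_1=\varepsilon^{d/(\beta(\gamma\wedge1))},\qquad V_2=h^{1+(d-1)/\beta}.$$
Then $\varepsilon^\nu=\min(h,V_1)$. Fix a volume $v$ such that
$$1/n\le v\le(\log n)^{-A_0}\varepsilon^\nu,\tag{3.1}$$
where $A_0$ is a large constant. Let $\lambda$ be the smallest number in $[0,1]$ with $v\le V_1^\lambda V_2^{1-\lambda}$, and set
$$\Delta=V_1^{\lambda\beta/d}h^{1-\lambda},\qquad N=\Delta^{-d/\beta}\,\mathbf 1_{\{v>V_2\}}.$$
Finally, let $\zeta=C(v/h)^{d/(d-2)}$ if $\mathcal F=\mathcal C_M$, $d\ge3$ and $v>ch^{d/2}$. Let $\zeta=0$ otherwise.

**Theorem 3.** *Let $\mathcal F$ be as in Theorem 1, $\mathcal S\subset\mathcal F$, and $\Theta=\Theta(\mathcal S,\varepsilon,U_{j-1})$. There are constants $c,C$ such that, with $K=(\log n)^C$ and $n$ large enough:*

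*(a) $H(\mathcal S,K\varepsilon,\zeta,U_j)\le K(1+N+\Theta/v)$;*

*(b) if $v\le V_2$ and $\Theta\le cv$, then $\Theta(\mathcal S,K\varepsilon,U_j)\le2\zeta$.*

### 3.3. Arbitrary classes and deep compositions

A single elimination step already gives a general inequality, with no assumption on the design law $P_X$.

**Theorem 4.** *Let $\mathcal F$ be a class bounded by $L$, and let $\nu>0$. Suppose that its metric entropy for the uniform norm on the support of $P_X$ is $O(\delta^{-\nu})$. Apply one elimination step to a finite $1/n$-net of $\mathcal F$, with $U$ equal to this support, $m=n$ and $\zeta=0$. The first survivor $\check g$ satisfies*
$$\sup_{g\in\mathcal F}\big(E\|\check g-g\|_{L^p(P_X)}^p\big)^{1/p}\le C\begin{cases}n^{-1/(2+\nu)},&1\le p<2+\nu,\\ (\log^2n/n)^{1/p},&2+\nu\le p<\infty.\end{cases}$$

Let $\mathcal N$ be the class of functions computed by a directed acyclic graph with at most $k$ nodes. Each node applies an element of $\mathcal H(s,L)$ to at most $t$ inputs, which are coordinates of $x$ or outputs of earlier nodes.

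**Corollary 1.** *Assume (D), $s\ge1$, $2\le t\le d$, $k\ge2d$ and $L\ge L_0(s,t)$. If $p<2+t/s$, then*
$$\inf_{\tilde g}\mathcal R_p(\tilde g,\mathcal N)\asymp n^{-s/(2s+t)}.$$
*If $p\ge2+t/s$, then*
$$c\,n^{-\frac1p-\frac{2s}{4s+d}}\le\inf_{\tilde g}\mathcal R_p(\tilde g,\mathcal N)\le C\Big(\frac{\log^2n}n\Big)^{1/p}.$$

Thus the exponent $s/(2s+t)$ is valid in every dimension if and only if $p\le2+t/s$.

## 4. Illustrations

Suppose that $d\ge3$ and $\beta\ge d\max(\gamma,1)$, so that the quadratic rate is the univariate one. On $\mathcal C_M$, the univariate exponent $\gamma/(2\gamma+1)$ holds in $L^p$ if and only if
$$p\le\Big(2+\frac1\gamma\Big)\min\Big\{\frac{\beta-1}{d-1},\ \frac d{d-2}\Big\}.$$
On $\mathcal C_R$ the second term of the minimum disappears. Without critical points, a smoother index therefore extends the range of $p$ indefinitely. With critical points, it does not.

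All three regimes can occur in one model. For $\gamma=1$, $d=4$ and $\beta=5$, the exponent on $\mathcal C_M$ is as follows.

| Range | Exponent | Where the error lies |
|---|---|---|
| $1\le p\le4$ | $1/3$ | everywhere |
| $4\le p\le10$ | $(5+4/p)/18$ | in many thin pieces of level sets |
| $10\le p<\infty$ | $(1+2/p)/4$ | near one critical point |

## 5. Proofs

We write $\lesssim$ and $O(\cdot)$ for bounds with constants that do not depend on $n$, $\varepsilon$, $v$ or the functions involved. Let $g^\circ$ be an element of the initial net within $1/n$ of $g$.

**Lemma 1.** *Suppose that $g^\circ\in\mathcal S$. With probability at least $1-e^{-\log^2n}$, the function $g^\circ$ survives, and the following holds for all $(\delta,\zeta)$. For any two survivors $u,u'$, with exceptional sets $Z,Z'$ in the cover,*
$$P_X\big(\{x\in U:|u-u'|>6\delta\}\setminus(Z\cup Z')\big)\lesssim\frac{H(\mathcal S,\delta,\zeta,U)+\log^2n}{m\delta^2}.$$

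### Proof of Theorem 1

Apply Lemma 1 to each block, conditionally on the previous ones. The probability of a failure is smaller than any power of $n$, so we work on the event where none occurs. Put
$$\Theta_j(\delta)=\Theta(\mathcal F_j,\delta,U_j),\qquad W_j=\sup_{\delta>0}\delta^p\Theta_j(\delta).$$

Let $T=(\log n)^A$, where $A$ will be large. For a power of two $\delta\le4L$, take $\varepsilon=\delta/K$ and $v=T/(n\varepsilon^2)$. If the upper bound in (3.1) fails, then $\delta\le(\log n)^Cn^{-\alpha_0}$, and we use the trivial bound $\Theta_j\lesssim1$.

Otherwise, Lemma 1, Assumption (D) and Theorem 3(a) give
$$\Theta_j(6\delta)\lesssim\zeta+\frac{\log^3n}T\big(v+vN+\Theta_{j-1}(\varepsilon)\big).\tag{5.1}$$
The term $v$ can be removed. If $v>V_2$, it is at most $vN$. If $\Theta_{j-1}(\varepsilon)>cv$, it is absorbed by the last term. In the remaining case, Theorem 3(b) gives $\Theta_j(6\delta)\le2\zeta$.

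We claim that
$$\varepsilon^p(vN+\zeta)\lesssim(T/n)^{p\alpha}.\tag{5.2}$$
The term $vN$ vanishes unless $V_2<v\le V_1$. On this range, $\log(\varepsilon^pvN)$ is an affine function of $\log\varepsilon$, so it suffices to check the endpoints.

- At $v=V_1$ we have $vN=1$ and $\varepsilon\le(T/n)^{\alpha_0}$.
- As $v\downarrow V_2$ we have $vN\to h^{1-1/\beta}$, and $\varepsilon^ph^{1-1/\beta}=(T/n)^{p\alpha_1}$.

Similarly, $\zeta$ vanishes unless $ch^{d/2}<v\le h$, and $\varepsilon^p\zeta$ is a power of $\varepsilon$ on this range.

- At $v=h$ we have $\zeta\asymp1$ and $\varepsilon\le(T/n)^{\alpha_0}$.
- At $v=ch^{d/2}$ we have $\varepsilon^p\zeta\asymp\varepsilon^ph^{d/2}\asymp(T/n)^{p\alpha_2}$.

This proves (5.2).

Multiply (5.1) by $\delta^p=K^p\varepsilon^p$. The coefficient of $W_{j-1}$ is $O(K^p\log^3n/T)$. For $A$ large enough, we obtain
$$W_j\le(\log n)^Cn^{-p\alpha}+e^{-p}W_{j-1}.$$
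Since $W_0\lesssim1$ and $J\ge\log n$, it follows that $W_J\lesssim(\log n)^Cn^{-p\alpha}$. Both $\hat g$ and $g^\circ$ belong to $\mathcal F_J$. Summing over dyadic levels gives
$$\int_{B(0,1)}|\hat g-g^\circ|^p\lesssim n^{-p/2}+W_J\log n,$$
which proves the theorem. $\square$

### Proof of Theorem 2

We use the following form of Assouad's lemma (Tsybakov, 2009, Chapter 2). Suppose that the class contains $g_0+\sum_k\omega_k\psi_k$ for all $\omega_k\in\{0,1\}$. Suppose that the $\psi_k$ have disjoint supports and that $\int_{U_0}\psi_k^2\lesssim1/n$. Then
$$\inf_{\tilde g}\mathcal R_p(\tilde g,\mathcal F)^p\gtrsim\sum_k\int_{B(0,1)}|\psi_k|^p.$$

Let $\chi$ be smooth, with bounded derivatives of all orders including zero, and with $\chi(t)=t$ for $|t|\le5$. Let $\varphi$ be a smooth function on $\mathbb R$ or $\mathbb R^d$, with values in $[0,1]$, equal to $1$ on $B(0,1/2)$ and supported in $B(0,1)$. Put $h=\varepsilon^{1/\gamma}$. For small $\rho$, define
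$$G_\omega(x)=\chi(x_1)+c\rho^\beta\sum_{z\in2\rho\mathbb Z^d\cap B(0,1/2)}\omega_z\,\varphi\Big(\frac{x-z}\rho\Big).$$
For small $c$, these functions belong to $\mathcal H(\beta,L)$ and satisfy $|\nabla G_\omega|\ge1/2$ on $U_0$. The first three constructions below therefore lie in all three classes.

*The link.* Take $G=\chi(x_1)$ and $f_\omega(t)=\varepsilon\sum_{|k|\le1/(4h)}\omega_k\varphi(t/h-2k)$, with $n\varepsilon^2h=1$. The risk is at least of order $\varepsilon=n^{-\gamma/(2\gamma+1)}$.

*The index.* If $\gamma\ge1$, take $f=\chi$ and $\rho=\varepsilon^{1/\beta}$. If $\gamma<1$, take $f(t)=\varepsilon\sin(t/h)$ and $\rho=h^{1/\beta}$. Switching $\omega_z$ changes $f\circ G_\omega$ only in $B(z,\rho)$, by $O(\varepsilon)$. The change is of order $\varepsilon$ on a fixed proportion of that ball. With $n\varepsilon^2\rho^d=1$, the risk is at least of order $\varepsilon$. Together with the first construction, this gives $n^{-\alpha_0}$.

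*Thin slabs.* This construction replicates the kind of perturbation used for the uniform norm by Juditsky, Lepski and Tsybakov (2009). Take $\rho=h^{1/\beta}$ and
$$f(t)=\varepsilon\sum_{k\in\mathbb Z}\varphi\Big(\frac{t-2k\rho}h\Big).$$
Switching $\omega_z$ now changes $f\circ G_\omega$ only in $B(z,\rho)\cap\{|x_1-z_1|\le2h\}$. The change is of order $\varepsilon$ on a fixed proportion of this slab. With $n\varepsilon^2h\rho^{d-1}=1$, the risk is at least of order $\varepsilon(h/\rho)^{1/p}=n^{-\alpha_1}$.

*A critical point.* Take $G(x)=\chi(|x|^2)$, and either $f=0$ or $f(t)=\varepsilon\varphi(t/h)$. Both compositions belong to $\mathcal C_M$. They differ only on $B(0,\sqrt h)$. With $n\varepsilon^2h^{d/2}=1$, the risk is at least of order $\varepsilon h^{d/(2p)}=n^{-\alpha_2}$. $\square$

### Proof of Theorem 3

**Scales.** Put $R=v^{1/d}$, $b=\min(\beta-1,1)$, and
$$r(\theta)=(v/\theta)^{1/(d-1)},\qquad\tau_G(x)=\min\{R,\ h/|\nabla G(x)|\}.$$
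A box of thickness $\theta\le R$ and width $r(\theta)\ge R$ has volume $v$. All the widths $r(\tau_G(x))$ are bounded by a power of two $\varrho_0\asymp R+(v/h)^{1/(d-1)}$. By (3.1), any fixed multiple of $\varrho_0$ is smaller than $1/J$.

We use five constants $M,C_1,C_2,1/c_0,1/c_*$. They are chosen in this order, each large with respect to the previous ones. The constant $M$ is geometric: it ensures that the points constructed below stay in the stated balls and segments. Where one of the other four appears in an estimate, the implied constant does not depend on it.

Let $P$ be the Taylor polynomial of $G$ at a point of a set of diameter $\varrho\lesssim1$. On this set, $|G-P|\lesssim\varrho^\beta$ and $|\nabla G-\nabla P|\lesssim\varrho^{\beta-1}$, and both gradients vary by $O(\varrho^b)$. Since $R^\beta\le\varepsilon^{1/(\gamma\wedge1)}$, Taylor expansion of $f$ gives the following property.

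> **(P)** On a ball, cube or segment of diameter $O(R)$, we have $f\circ G=f\circ P+O(\varepsilon)$. If moreover $G$ varies there by $O(h)$, then $f\circ G$ is within $O(\varepsilon)$ of a polynomial of bounded degree.

Call $x$ *rough* for $G$ if $|\nabla G(x)|\ge4\sqrt d\,C_2h/R$. Call it *admissible* for $G$ if, with $\tau=\tau_G(x)$,
$$\tau\,r(\tau)^b\le c_0h.\tag{5.3}$$
At an admissible point, $|\nabla G|\lesssim h/\tau$ within distance $O(r(\tau))$. If the point is also rough, the relative variation of $\nabla G$ within this distance is $O(c_0)$.

The function $\theta\mapsto\theta r(\theta)^b$ is nondecreasing and equals $R^{1+b}$ at $\theta=R$. All points are therefore admissible if $R^{1+b}\le c_0h$. By (3.1), this is the case when $d=2$ or $\beta\le2\max(\gamma,1)$.

In the remaining case, $b=1$, $d\ge3$ and $v>(c_0h)^{d/2}$. Then $x$ is admissible as soon as
$$|\nabla G(x)|\ge a_*:=\big(v/(c_0^{d-1}h)\big)^{1/(d-2)}.$$
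On $\mathcal C_R$ this always holds, by (3.1). On $\mathcal C_M$, each inadmissible point is the centre of a ball of radius $\asymp a_*$ on which $|\nabla G|\le2a_*$. The volume condition then shows that $O(1)$ dyadic cubes of side $\asymp a_*$ cover all inadmissible points.

Thus, in every case, the inadmissible points of $U_j$ lie in $O(1)$ dyadic cubes of total volume at most $\zeta$.

**Two lemmas.** In both lemmas, $D=f_1\circ G_1-f_2\circ G_2$ is the difference of two elements of $\mathcal C$. Given a unit vector $e$, we write $\Pi$ for the projection on $e^\perp$, and $|\cdot|_\infty$ for the maximum norm in an orthonormal basis of $e^\perp$.

The first lemma carries a bound on $D$ from a segment to a point, along the level sets.

**Lemma 2.** *Let $x_0$, $e$ and $\varrho$ be such that the numbers $a_i=e\cdot\nabla G_i(x_0)$ satisfy*
$$a_i\asymp|\nabla G_i(x_0)|,\qquad C_2h/R\le a_2\lesssim a_1,\qquad r(h/a_2)\le\varrho,\qquad\varrho^b\lesssim c_0a_2.$$
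*Let $\Lambda$ be a segment parallel to $e$, of length $M\varrho$, centred within $O(\varrho)$ of $x_0$. Suppose that $|D|\le K_0\varepsilon$ on $\Lambda$, where $K_0\ge1$.*

*For $x$ within $O(\varrho)$ of $x_0$, define $\bar x\in\Lambda$ by $G_1(\bar x)=G_1(x)$, and put $w(x)=G_2(\bar x)-G_2(x)$. Suppose that, for such $x$ with $|\Pi(x-x_0)|_\infty\le\varrho$,*
$$|w(x)|\lesssim C_1\Delta+c_0|G_2(x)-G_2(x_0)|.\tag{5.4}$$
*Then there is $r\in[R,\varrho]$ such that $|D(x_0)|\lesssim K_0\varepsilon$ under either of the following conditions:*

*(i) $|\{|D|>2\varepsilon\}\cap B(x_0,Mr)|\le c_*v$;*

*(ii) $|w(x_0)|\lesssim r^\beta$.*

The second lemma says that an error cannot occupy a volume much smaller than $v$, provided $v\le V_2$.

**Lemma 3.** *Suppose that $v\le V_2$ and that $x_0$ is admissible for $G_1$ and $G_2$. If*
$$|\{|D|>2\varepsilon\}\cap B(x_0,M^2\varrho_0)|\le c_*v,$$
*then $|D(x_0)|\le(\log n)^C\varepsilon$.*

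Part (b) of the theorem follows at once from Lemma 3. To prove part (a), we assign a short code to each $u\in\mathcal S$, and we show that functions with the same code are close.

**The code.** Fix a reference $g_*\in\mathcal S$. For $u=f\circ G\in\mathcal S$, put $E=\{x\in U_{j-1}:|u-g_*|>\varepsilon\}$, so that $|E|\le\Theta$.

A *cube* now means a dyadic cube which meets $U_j$ and whose side lies in $[R,\varrho_0]$. Let $Q^*$ be the set of points within $M^2$ side lengths of a cube $Q$. Call $Q$ *heavy* if $|E\cap Q^*|>c_*v/2$, and *light* otherwise. By bounded overlap, there are $O(\Theta/v)$ heavy cubes of each side.

The code contains the following items. All real numbers are rounded to precision $n^{-C}$, with $C$ large.

1. The list of heavy cubes, and the $O(1)$ dyadic cubes that cover the inadmissible points.

2. The Taylor polynomials of $G$ at the centres of the cells of a grid of mesh $\Delta^{1/\beta}$. If $v>V_2$, we use all cells that meet $U_0$. If $v\le V_2$, we use only those that meet $Q^*$ for a heavy cube $Q$ of side $\varrho_0$. In the latter case $\varrho_0\lesssim\Delta^{1/\beta}$, so there are $O(1)$ cells for each such cube.

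3. For each heavy cube of the smallest side, a best uniform approximation of $u$ by a polynomial of the degree in (P).

4. For each heavy cube $W$, of side $\varrho$, and each coordinate axis, a segment $\Lambda$ parallel to this axis, of length $M\varrho$ and centred in $W$. We choose it so that $\Lambda\cap\{|u-g_*|>2\varepsilon\}$ has length $O(|E\cap W^*|/\varrho^{d-1})$. Fubini's theorem gives such a segment with the threshold $\varepsilon$, and Hölder continuity allows us to round its position.

   Cut $\Lambda$ into equal pieces of length $\asymp v/\varrho^{d-1}$. We list the pieces on which $|u-g_*|>2\varepsilon$ on a proportion larger than $c_*$. On each of them we record a best polynomial approximation of $u$. There are $O(|E\cap W^*|/v)$ such pieces.

5. For each pair of heavy cubes $Q\subset W$ and each axis, the Taylor polynomial of $G$ at the centre of $Q$. If $G$ takes the same value at some point of the segment $\Lambda$ of item 4, we also record one such point and the Taylor polynomial there.

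There are $O(\log n)$ possible sides. The code therefore has length at most $(\log n)^C(1+N+\Theta/v)$.

**Functions with the same code.** Let $u=f\circ G$ and $u'=f'\circ G'$ have the same code, and put $D=u-u'$. Then $\{|D|>2\varepsilon\}$ has volume at most $c_*v$ in $Q^*$ for every light cube $Q$. Take $x\in U_j$ outside the cubes that cover the inadmissible points. We must show that $|D(x)|\le(\log n)^C\varepsilon$.

If $v\le V_2$ and the cube of side $\varrho_0$ containing $x$ is light, this is Lemma 3. Otherwise item 2 gives, on $B(x,M^2\varrho_0)$,
$$|G-G'|\lesssim\Delta,\qquad|\nabla G-\nabla G'|\lesssim\Delta^{1-1/\beta}\le h/R.\tag{5.5}$$

Suppose first that $x$ is not rough for $G$. By (P), both $u$ and $u'$ are polynomials up to $O(\varepsilon)$ on the smallest cube containing $x$. If this cube is heavy, item 3 gives $|D(x)|\lesssim\varepsilon$. If it is light, Lemma 4(c) of the Appendix gives the same bound.

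Suppose now that $x$ is rough for $G$. Choose a signed coordinate vector $e$ with $e\cdot\nabla G(x)\ge|\nabla G(x)|/\sqrt d$. Let $W\ni x$ be the smallest cube whose side $\varrho$ is at least $r(\tau_{G'}(x))$. On segments of length $\asymp v/\varrho^{d-1}$ in $W^*$, both $u$ and $u'$ are polynomials up to $O(\varepsilon)$.

There is a segment $\Lambda$ parallel to $e$, of length $M\varrho$ and centred in $W$, on which $|D|\lesssim\varepsilon$. Indeed:

- If $W$ is heavy, take the recorded segment. On the listed pieces, the recorded polynomials agree. On the other pieces, $|D|\le4\varepsilon$ outside a proportion $2c_*$, and Lemma 4(c) applies.
- If $W$ is light, Fubini's theorem gives a segment on which $\{|D|>2\varepsilon\}$ has length $O(c_*v/\varrho^{d-1})$. Lemma 4(c) then applies to every piece.

We apply Lemma 2 at $x_0=x$, with $G_1=G$ and $G_2=G'$. At every point $y$ where $w$ is defined,
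$$w(y)=(G'-G)(\bar y)-(G'-G)(y).\tag{5.6}$$
Hence (5.5) implies (5.4). Let $r$ be given by the lemma, and let $Q\subset W$ be the smallest cube containing $x$ whose side is at least $r$.

If $Q$ is light, condition (i) holds. If $Q$ is heavy, then so is $W$, and $\bar x$ lies within $O(r)$ of the point recorded in item 5. Therefore $|G-G'|\lesssim r^\beta$ at both $x$ and $\bar x$, and (5.6) gives condition (ii). In both cases $|D(x)|\lesssim\varepsilon$.

Taking one function for each code, together with its exceptional cubes, gives the cover required in (a). $\square$

### Proof of Theorem 4 and Corollary 1

On the event of Lemma 1, for all $\delta$ in the grid,
$$P_X(|\check g-g^\circ|>6\delta)\lesssim\frac{\delta^{-\nu}+\log^2n}{n\delta^2}.$$
Put $\delta_0=n^{-1/(2+\nu)}$. Summing over dyadic levels gives
$$\|\check g-g^\circ\|_{L^p(P_X)}^p\lesssim\delta_0^p+\frac1n\sum_{\delta_0\le\delta\le4L}\big(\delta^{p-2-\nu}+\delta^{p-2}\log^2n\big).$$
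This is $O(\delta_0^p)$ for $2\le p<2+\nu$, and $O(\log^2n/n)$ for $p\ge2+\nu$. The case $p<2$ follows from Jensen's inequality. This proves Theorem 4.

On a bounded subset of $\mathbb R^t$, the ball $\mathcal H(s,L)$ has uniform entropy $O(\delta^{-t/s})$ (Kolmogorov and Tikhomirov, 1961). The nodes of $\mathcal N$ are bounded and Lipschitz, and there are finitely many graphs. Hence $\mathcal N$ has entropy of the same order, and Theorem 4 gives the upper bounds of the corollary. In the same way, $\mathcal C$ has entropy $O(\delta^{-\nu})$, as used in Remark 1.

A single node gives the lower bound $n^{-s/(2s+t)}$ of Stone (1982). The function $\varepsilon\varphi(|x|^2/h)$, with $h=\varepsilon^{1/s}$, is computed on $U_0$ by $d$ squares, $d-1$ additions and one outer node. The last construction in the proof of Theorem 2 therefore gives the exponent
$$\frac{2s+d/p}{4s+d}\le\frac1p+\frac{2s}{4s+d}.\qquad\square$$

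## 6. Proof of the lemmas

### Proof of Lemma 1

For each $(\delta,\zeta)$ there are at most $e^{2\bar H}$ test sets. Conditionally on the design, the sum of the noise terms over $A$ exceeds $3\sigma_1\sqrt{N_A\bar H}$ in absolute value with probability at most $2e^{-9\bar H/2}$. If $mP_X(A)\ge32\bar H$, Chernoff's bound gives $N_A\ge mP_X(A)/2$, except with probability $e^{-4\bar H}$.

A union bound shows that, with the stated probability, $g^\circ$ survives and $mP_X(A)\le2N_A+32\bar H$ for all test sets.

Let $u,u'$ be survivors, with pairs $(q,Z)$ and $(q',Z')$, and let $A$ be the corresponding test set. Then $u-u'>2\delta$ on $A$, and $A$ contains $\{u-u'>6\delta\}\setminus(Z\cup Z')$. Subtracting the inequalities (2.1) for $u$ and $u'$ gives
$$2\delta N_A\le6\sigma_1\sqrt{N_A\bar H}+2N_A/n.$$
Hence $N_A\lesssim\bar H/\delta^2$. Exchanging $u$ and $u'$ completes the proof. $\square$

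### Proof of Lemma 2

Since $G_1(\bar x)=G_1(x)$, we have
$$D(x)=D(\bar x)+f_2\big(G_2(x)+w(x)\big)-f_2\big(G_2(x)\big).\tag{6.1}$$
If $\gamma\le1$, the conclusion follows from $|w(x_0)|\lesssim h$. We assume from now on that $\gamma>1$.

*Step 1: choice of a scale.* Put $\ell_0=h^{1-\lambda}$. The definitions of $\lambda$ and $\Delta$ give
$$\varepsilon\le\Delta\le h\le\ell_0,\qquad\ell_0^{\gamma-1}\Delta=\varepsilon,\qquad v\le\ell_0\Delta^{(d-1)/\beta}.$$
Let $\theta_0=\min\{R,C_2\ell_0/a_2\}$. Then $a_2\theta_0\ge C_2h$, $r(\theta_0)\le\varrho$ and $r(\theta_0)^\beta\lesssim\Delta$. Moreover,
$$(a_2\theta)^{\gamma-1}r(\theta)^\beta\lesssim\varepsilon\qquad\text{for }\theta_0\le\theta\le R.\tag{6.2}$$
Indeed, the left side is a power of $\theta$, and the bound holds at both endpoints.

Put $z_0=G_2(x_0)$, and let $A(\ell)$ be the maximum of $|f_2'|$ on $[z_0-\ell,z_0+\ell]$. Let $C_3$ be a large constant depending only on $\gamma$ and $L$. By (5.4), $|w(x_0)|\le a_2\theta_0$.

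If $A(a_2\theta_0)\le C_3(a_2\theta_0)^{\gamma-1}$, then (6.1) gives
$$|D(x_0)|\lesssim K_0\varepsilon+\ell_0^{\gamma-1}\Delta\lesssim K_0\varepsilon,$$
and any $r$ will do.

Otherwise, let $\theta$ be the largest number in $[\theta_0,R]$ such that $A(a_2\theta)\ge C_3(a_2\theta)^{\gamma-1}$. Put $\ell=a_2\theta$, $A=A(\ell)$ and $r=r(\theta)$. Either $\theta=R$, or equality holds and (6.2) applies. In both cases
$$Ar^\beta\lesssim\varepsilon,\qquad|D(x_0)|\le K_0\varepsilon+A|w(x_0)|.\tag{6.3}$$
This settles condition (ii).

*Step 2: condition (i).* On $[z_0-\ell,z_0+\ell]$, the function $f_2'$ is within $O(A/C_3)$ of its Taylor polynomial. By Markov's inequality, there is a subinterval $I$ of length $\asymp\ell$ on which $|f_2'|\ge A/4$.

Let $P_i$ and $\bar P_i$ be the Taylor polynomials of $G_i$ at $x_0$ and $\bar x_0$. For $(t,y)\in[-1,1]^d$, define a point $x$ near $x_0$ and a point $\tilde x\in\Lambda$ by
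$$\Pi(x-x_0)=ry,\qquad P_2(x)=z_0+\ell t,\qquad\bar P_1(\tilde x)=P_1(x).$$
They lie within $O(r)$ of $x_0$ and $\bar x_0$, respectively. The map $(t,y)\mapsto x$ has Jacobian $\asymp\theta r^{d-1}=v$.

The function $\tilde w(t,y)=\bar P_2(\tilde x)-P_2(x)$ is tame in the sense of the Appendix. To see this, take as unknowns the coordinates of $x-x_0$ and $\tilde x-\bar x_0$ along $e$, divided by $r$. Divide the last two equations by $a_2r$ and $a_1r$. The resulting system has bounded coefficients and a triangular Jacobian matrix with diagonal close to $1$.

We have $|\tilde x-\bar x|\lesssim r^\beta/a_1$ and $a_2\lesssim a_1$. Therefore
$$w(x)=\tilde w(t,y)+O(r^\beta),\qquad w(x_0)=\tilde w(0,0).$$

Restrict $t$ so that $z_0+\ell t$ lies in the middle third of $I$. Recall that $r^\beta\lesssim\Delta\le\ell/C_2$. By (5.4), both $G_2(x)$ and $G_2(x)+w(x)$ then lie in $I$. Hence (6.1) gives $A|w(x)|/4\le|D(x)|+K_0\varepsilon$.

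Under (i), it follows that $|\tilde w|\lesssim K_0\varepsilon/A$ on this slab of parameters, outside a set of measure $O(c_*)$. Lemma 4(c) extends the bound to $(0,0)$, and (6.3) concludes the proof. $\square$

### Proof of Lemma 3

Number the functions so that $|\nabla G_1(x_0)|\ge|\nabla G_2(x_0)|$, and put $\tau_i=\tau_{G_i}(x_0)$. If $x_0$ is not rough for $G_1$, then $D$ is a polynomial up to $O(\varepsilon)$ on $B(x_0,R)$, and Lemma 4(c) applies. We therefore assume that $x_0$ is rough for $G_1$.

After changing the signs of the $G_i$, we can choose $e$ so that
$$a_i:=e\cdot\nabla G_i(x_0)\ge|\nabla G_i(x_0)|/2,\qquad i=1,2.$$
Lines parallel to $e$ will be called *vertical*. Note that $r(\tau_i)^\beta\lesssim h$, because $v\le V_2$.

*Step 1: most vertical lines carry no error.* Define
$$s_0=\tau_1,\qquad s_{k+1}=\min\{\tau_2,\ h/r(s_k)^b\},$$
and stop at the first index $k^*$ for which $s_{k^*}=\tau_2$. By (5.3), $s_{k+1}\ge\min\{\tau_2,s_k/c_0\}$.

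We have $k^*\lesssim\log\log n$. If $d\ge3$, this follows from $s\,r(s)^b\le c_0h(s/\tau_2)^{1/2}$ for $s\le\tau_2$, which shows that $\log(\tau_2/s_k)$ is at least halved at each step. If $d=2$, then
$$s\,r(s)^b\le R^{1+b}\le V_2^{(1+b)/2}\le h^{1+c}$$
for some $c>0$. Since $\tau_2/\tau_1\lesssim1/h$, the number of steps is then bounded.

Let $B_k$ be the ball centred at $x_0$ with radius $M\sum_{j=k}^{k^*}r(s_j)\asymp r(s_k)$. We prove the following statement by induction, with $K_k=C^{k+1}$.

> If $x\in B_k$ and $|D(x)|>K_k\varepsilon$, then the vertical line through $x$ contains, within distance $s_k$ of $x$, a set of length $\gtrsim s_k$ on which $|D|>2\varepsilon$.

Call a vertical line *$k$-good* if $|D|\le K_k\varepsilon$ on its intersection with $B_k$. By Fubini's theorem and the hypothesis of the lemma, the statement implies that the lines which are not $k$-good project onto a set of measure
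$$O(c_*v/s_k)=O\big(c_*r(s_k)^{d-1}\big).\tag{6.4}$$

For $k=0$, both gradients are $O(h/s_0)$ on $B_0$. The statement follows from (P) and Lemma 4(a).

Suppose that it holds for $k$, and take $x\in B_{k+1}$. By (6.4), a $k$-good line passes within $O(r(s_k))$ of $x$. Let $x'$ be its point with $G_1(x')=G_1(x)$. On $B_k$,
$$|\nabla G_2|\lesssim h/\tau_2+r(s_k)^b\lesssim h/s_{k+1}.$$
By (P), $f_2\circ G_2$ is within $O(\varepsilon)$ of polynomials $S$ and $S'$ on the vertical segments of length $O(s_{k+1})$ around $x$ and $x'$.

Let $P$ and $P'$ be the Taylor polynomials of $G_1$ at $x$ and $x'$. For $|t|\le s_{k+1}$, define $t'$ by $P'(x'+t'e)=P(x+te)$. Property (P) gives
$$D(x+te)=D(x'+t'e)+S'(x'+t'e)-S(x+te)+O(\varepsilon).$$
The first term on the right is at most $K_k\varepsilon$ in absolute value. The difference of the two polynomials is a tame function of $t/s_{k+1}$. By Lemma 4(a), it exceeds half its maximum modulus on an interval of length $\gtrsim s_{k+1}$. This proves the statement for $k+1$.

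Put $K_0^*=K_{k^*}\le(\log n)^C$ and $\varrho=r(\tau_2)$. Call $y\in e^\perp$ *good* if the vertical line through $x_0+y$ is $k^*$-good. All but a proportion $O(c_*)$ of the cube $\{|y|_\infty\le\varrho\}$ is good.

Let $P_1,P_2$ be the Taylor polynomials of $G_1,G_2$ at $x_0$. Let $\Sigma(y)$ be the point above $x_0+y$ at which $P_1=P_1(x_0)$.

*Step 2: $x_0$ is not rough for $G_2$.* Then $\varrho\asymp R$. By (P), $D\circ\Sigma$ is a tame function of $y/\varrho$ up to $O(\varepsilon)$. It is bounded by $K_0^*\varepsilon$ at the good points. Lemma 4(c) gives $|D(x_0)|\lesssim K_0^*\varepsilon$.

*Step 3: $x_0$ is rough for both functions.* Both gradients now have relative variation $O(c_0)$ on $B_{k^*}$. Let $x(t,y)$ be the point above $x_0+y$ at which $G_1=G_1(x_0)+a_1t$, and put $\Gamma(t,y)=G_2(x(t,y))$. Implicit differentiation gives
$$\partial_t\Gamma=a_2(1+O(c_0)),\qquad\nabla_y\Gamma=\frac{\partial_eG_1\nabla_yG_2-\partial_eG_2\nabla_yG_1}{\partial_eG_1}.\tag{6.5}$$
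Let $\Psi$ be the numerator with $P_1,P_2$ in place of $G_1,G_2$. This replacement changes the numerator by $O(a_1\varrho^{\beta-1})=O(a_1h/\varrho)$.

By Markov's inequality, the second derivatives of $P_i$ are $O(c_0a_i/\varrho)$. Hence $|\partial_e\Psi|\lesssim c_0a_1a_2/\varrho$. Also, $|x(t,y)-\Sigma(y)|\lesssim|t|+h/a_1$. For $|y|_\infty\le\varrho$ and $|t|\lesssim\varrho$, we obtain
$$\nabla_y\Gamma(t,y)=\frac{\Psi(\Sigma(y))}{\partial_eG_1}+O\Big(\frac{h+c_0a_2|t|}\varrho\Big).\tag{6.6}$$
The separation between the two families of level sets is measured by
$$\omega=\frac\varrho{a_1}\max_{|y|_\infty\le\varrho}|\Psi(\Sigma(y))|\lesssim a_2\varrho.$$

*Case $\omega\le C_1h$.* By (6.5) and (6.6),
$$\Gamma(t,y)=G_2(x_0)+a_2t(1+O(c_0))+O(C_1h).$$
Take $\Lambda$ on the line above a good point of the cube. The last display gives (5.4), since $\Delta=h$ when $v\le V_2$. Condition (i) of Lemma 2 holds by hypothesis, so $|D(x_0)|\lesssim K_0^*\varepsilon$.

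*Case $\omega>C_1h$.* The coordinates of $\Psi\circ\Sigma$ are tame functions of $y/\varrho$. By Lemma 4(a) and (6.6), there are a coordinate $y_k$ and a subcube of side $\asymp\varrho$ on which
$$|\partial_{y_k}\Gamma(t,y)|\asymp\omega/\varrho\qquad\text{for }|t|\le\omega/a_2.$$
By Fubini's theorem, this subcube contains a segment parallel to the $k$-th axis, of length $\asymp\varrho$, of which all but a proportion $O(c_*)$ is good.

The map $\Gamma(t,\cdot)$ sends this segment onto an interval of length $\asymp\omega$. The points that are not good are sent into a set of length $O(c_*\omega)$. The endpoints of the interval move by $O(a_2|t|)$ as $t$ varies.

Consequently there is a constant $c'>0$ with the following property. For each $|t|\le c'\omega/a_2$, there are good points $y,y'$ with $\Gamma(t,y)=\Gamma(0,y')$. The values of $f_2\circ G_2$ at $x(t,y)$ and $x(0,y')$ coincide, so
$$\big|f_1(G_1(x_0)+a_1t)-f_1(G_1(x_0))\big|\le2K_0^*\varepsilon\qquad\text{for }|t|\le c'\omega/a_2.\tag{6.7}$$

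Finally, choose a good $y$ with $|y|_\infty\le c''\varrho$, where $c''$ is a small constant. By (6.6), $|\Gamma(0,y)-G_2(x_0)|\lesssim c''\omega$. Hence $\Gamma(t,y)=G_2(x_0)$ for some $|t|\le c'\omega/a_2$. At the point $x(t,y)$ we have $|D|\le K_0^*\varepsilon$. By (6.7), the value of $D$ there differs from $D(x_0)$ by at most $2K_0^*\varepsilon$. Thus $|D(x_0)|\le3K_0^*\varepsilon$. $\square$

## Appendix A: Some tools from the theory of algebraic functions

Fix $M_0\ge1$. A function on $[-1,1]^j$ is *tame* if it has the form $u(z)=S(\phi(z),z)$, where:

- $S$ is a polynomial of degree at most $M_0$, with arbitrary coefficients;
- $\phi:[-1,1]^j\to[-M_0,M_0]^k$ is continuously differentiable and satisfies $F(\phi(z),z)=0$;
- $F:\mathbb R^{k+j}\to\mathbb R^k$ is a polynomial map whose degree and coefficients are bounded by $M_0$;
- $|\det\partial_\phi F(\phi(z),z)|\ge1/M_0$ for all $z$.

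Polynomials of bounded degree are tame. The following inequalities are of a known type; see Roytwarf and Yomdin (1997). We include a proof, which follows the ideal-theoretic argument of Françoise and Yomdin (1997).

**Lemma 4.** *There are constants $c,C>0$, depending only on $j,k,M_0$, such that the following holds for every tame $u$ and every subcube $I$ of side at least $1/M_0$:*

*(a) $\|\nabla u\|_\infty\le C\|u\|_\infty$;*

*(b) $\|u\|_\infty\le C\sup_I|u|$;*

*(c) if $|u|\le a$ on $I$ outside a set of measure $c$, then $\|u\|_\infty\le Ca$.*

*Proof.* For (a) and (b), it suffices to treat one variable at a time, with the other variables absorbed in the coefficients. By homogeneity, we may assume that the coefficients of $S$ are bounded by $1$.

Consider the vector made of $z$, $\phi(z)$, $1/\det\partial_\phi F$, and the coefficients of $F$ and $S$. It stays in a fixed bounded set. By implicit differentiation, it solves a polynomial differential equation which depends only on $k$ and $M_0$. Let $\mathcal D$ be the corresponding derivation of the ring of polynomials in all these variables.

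By Hilbert's basis theorem, the increasing sequence of ideals $(S,\mathcal DS,\dots,\mathcal D^iS)$ stabilizes. Hence, for some $i_0\ge2$ depending only on $k$ and $M_0$,
$$u^{(i_0)}=\sum_{i<i_0}b_iu^{(i)},\qquad|b_i|\le C.$$
By Gronwall's inequality, the norms of $(u,\dots,u^{(i_0-1)})$ at any two points of $[-1,1]$ are comparable.

For $i<i_0$ and any $\kappa>0$, we have the interpolation inequality
$$\sup_I|u^{(i)}|\le\kappa\sup_I|u^{(i_0)}|+C_\kappa\sup_I|u|.$$
Taking $\kappa$ small and using the differential equation gives $\sup_I|u^{(i)}|\le C\sup_I|u|$. This proves (a) and (b).

By (a) and (b), $|u|\ge\frac12\sup_I|u|$ on a subset of $I$ whose measure is bounded below. Taking $c$ smaller than this bound proves (c). $\square$

## References

Baraud, Y. and Birgé, L. (2014). Estimating composite functions by model selection. *Ann. Inst. Henri Poincaré Probab. Stat.* **50** 285–314.

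Bauer, B. and Kohler, M. (2019). On deep learning as a remedy for the curse of dimensionality in nonparametric regression. *Ann. Statist.* **47** 2261–2285.

Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65** 181–237.

Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer, New York.

Ding, Y., Li, R., Liu, J. and Xue, L. (2026). Mitigating the curse of dimensionality in uniform convergence of deep neural networks via smooth activations. arXiv:2606.05599.

Françoise, J.-P. and Yomdin, Y. (1997). Bernstein inequalities and applications to analytic geometry and differential equations. *J. Funct. Anal.* **146** 185–205.

Gaïffas, S. and Lecué, G. (2007). Optimal rates and adaptation in the single-index model using aggregation. *Electron. J. Stat.* **1** 538–573.

Goldenshluger, A. and Lepski, O. (2009). Structural adaptation via $L_p$-norm oracle inequalities. *Probab. Theory Related Fields* **143** 41–71.

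Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. *Ann. Statist.* **35** 2589–2619.

Juditsky, A. B., Lepski, O. V. and Tsybakov, A. B. (2009). Nonparametric estimation of composite functions. *Ann. Statist.* **37** 1360–1404.

Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.* **49** 2231–2249.

Kolmogorov, A. N. and Tikhomirov, V. M. (1961). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces. *Amer. Math. Soc. Transl. (2)* **17** 277–364.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

Nemirovski, A. (1985). Nonparametric estimation of smooth regression functions. *Soviet J. Comput. Systems Sci.* **23** 1–11.

Roytwarf, N. and Yomdin, Y. (1997). Bernstein classes. *Ann. Inst. Fourier* **47** 825–858.

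Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* **48** 1875–1897.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* **13** 768–774.
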